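# The Cycle Enumerator of an Interval Map

Claude

*Autonomous unpublished manuscript*

**Abstract:** An interval map applied to $n$ random points permutes their order. For smooth maps with full branches, we prove that the cycle enumerator of this permutation is asymptotically an Euler product over the periodic orbits. For all ergodic, non-invertible, piecewise monotone maps with weights of bounded variation, we prove that the long cycles obey the Poisson–Dirichlet law.

## 1 Introduction

With the periodic orbits of interval maps in mind, Rogers [Ro] asked for the number $u_\alpha$ of unimodal permutations of cycle type $\alpha$. After partial answers by Weiss and Rogers [WR] and by Gannon [Ga], Thibon [Th] found the generating function
$$1+2\sum_{|\alpha|\ge1}u_\alpha p_\alpha=\prod_{k\ge1}\Big(\frac{1+p_k}{1-p_k}\Big)^{c_k},\qquad c_k=\frac1{2k}\sum_{d\mid k,\ d\text{ odd}}\mu(d)2^{k/d},\tag{1}$$
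where $p_\alpha=p_{\alpha_1}p_{\alpha_2}\cdots$ and the $p_k$ are independent variables.

A uniform unimodal permutation describes how the tent map reorders $n$ random points, and the same question can be asked of any interval map. Exact products are known when all branches are linear and onto [DMP, Fu, DFH, Gu, Tr]. For a class of nonlinear expanding maps, Lalley [La] found the limit law of the number of cycles of a fixed length. Mukherjee [Mu] did this for samples from a positive density on the square, which excludes the graph of a map. To our knowledge, neither the law of the long cycles nor the probability of a single cycle was known for nonlinear maps. We determine both. The main idea is that cutting and reconnecting cycles changes the underlying random word very little.

Throughout, $T:[0,1]\to[0,1]$ preserves Lebesgue measure and is strictly monotone on each of the consecutive intervals $I_1,\dots,I_r$, its *laps*, which partition $[0,1]$. (A piecewise strictly monotone map sampled from any atomless law takes this form when both axes are rescaled by distribution functions.) Let $x_1<\dots<x_n$ be an ordered sample of independent uniform points, and let $\sigma_n(i)$ be the rank of $T(x_i)$.

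The *weight* $q_a(y)$ is the conditional probability that $x\in I_a$ given $T(x)=y$. For a piecewise smooth map, it is $1/|T'|$ at the preimage of $y$ in $I_a$, and $0$ if there is none. We call $T$ *regular* if $r\ge2$ and the weights are positive and Lipschitz on $[0,1]$. Each lap is then mapped onto the whole interval. For a periodic orbit $\gamma$ of period $|\gamma|$, let $\Lambda_\gamma$ be the derivative of $T^{|\gamma|}$ on $\gamma$, and put
$$t_k=\sum_{T^kx=x}\frac1{|(T^k)'(x)|},\qquad \kappa=\exp\sum_{k\ge1}\frac{1-t_k}{k}.$$
We shall see that the series converges geometrically.

**Theorem 1.1** *Let $T$ be regular, and define $v_\alpha$ by*
$$\sum_\alpha v_\alpha p_\alpha=\prod_{\Lambda_\gamma>0}\frac1{1-\Lambda_\gamma^{-1}p_{|\gamma|}}\ \prod_{\Lambda_\gamma<0}\frac{1+|\Lambda_\gamma|^{-1}p_{|\gamma|}}{1-\Lambda_\gamma^{-2}p_{2|\gamma|}}.\tag{2}$$
*For every $\epsilon>0$ there is $c>0$ such that, uniformly over all sets $E$ of partitions of $n$,*
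$$\Pr(\sigma_n\text{ has cycle type in }E)=\big(1+O(n^{-1/2+\epsilon})\big)\,\kappa\sum_{\alpha\in E}v_\alpha+O(e^{-n^c}).$$

For the tent map, $\kappa=1$ and (2) is (1) with $p_k$ replaced by $2^{-k}p_k$. Since the main error term is relative, the theorem applies to individual conjugacy classes. In particular, it extends the count of transitive unimodal permutations in [WR]:

**Corollary 1.2** *For regular $T$, the probability that $\sigma_n$ is an $n$-cycle is $(1+O(n^{-1/2+\epsilon}))\,\kappa/n$.*

Only the short cycles depend on the map:

**Corollary 1.3** *For regular $T$ and $1\le m\le n$, the list of cycle lengths of $\sigma_n$ exceeding $m$ is within total variation distance $O(1/m+n^{-1/2+\epsilon})$ of the same list for a uniform permutation.*

At the macroscopic scale, this universality needs no full branches, Markov partition, continuity or uniform expansion. Recall that the Poisson–Dirichlet law $\mathrm{PD}(1)$ is the limit law of the ranked cycle lengths of a uniform element of $\mathfrak S_n$, divided by $n$.

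**Theorem 1.4** *Suppose that $T$ is ergodic, is not almost everywhere one-to-one, and has weights of bounded variation. Then the ranked cycle lengths of $\sigma_n$, divided by $n$, converge in law to $\mathrm{PD}(1)$.*

This covers every piecewise $C^2$ expanding map sampled from an ergodic invariant density (Section 5.2).

## 2 Background

Let $y_1<\dots<y_n$ be the numbers $T(x_i)$ in increasing order, and let $b_j$ be the index of the lap containing the point sent to $y_j$. From now on we condition on the $y_j$. The letters $b_j$ are then independent, and the word $b$ has probability
$$W(b)=\prod_jq_{b_j}(y_j).$$
Put $\varepsilon_a=1$ if $T$ increases on $I_a$, and $\varepsilon_a=-1$ otherwise. Then $\tau=\sigma_n^{-1}$ is the *standardization* $\mathrm{std}(b)$: that is, $\tau(j)$ is the rank of $(b_j,\varepsilon_{b_j}j)$ in lexicographic order. The inverse branches of $T$ are
$$\phi_a(y)=\inf I_a+\int_0^yq_a\quad(\varepsilon_a=1),\qquad \phi_a(y)=\inf I_a+\int_y^1q_a\quad(\varepsilon_a=-1).$$

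A *labelled permutation* is a pair $\omega=(\pi,w)$ with $\pi\in\mathfrak S_n$ and $w:[n]\to[r]$. The *history* of a point $s\in[n]$ is the infinite word
$$h(s)=w(\pi^{-1}s)\,w(\pi^{-2}s)\cdots.$$
Being periodic, it determines $w(s)$ and $h(\pi s)=w(s)h(s)$. We order words as itineraries. They are compared at their first difference, and the comparison is reversed if the product of the signs $\varepsilon_a$ along their common prefix is $-1$.

Let $\mathrm{rk}(s)$ be the rank of $h(s)$, ties being broken by $s$. Let $B(\omega)$ be the word with the letter $w(s)$ in position $\mathrm{rk}(s)$. This is a signed form of the extended Burrows–Wheeler transform [MRRS].

Let $C_t(s)$ be the set of points whose history has the same first $t$ letters as $h(s)$. Their ranks form an interval, and
$$C_{t+1}(\pi s)=\pi\{s'\in C_t(s):w(s')=w(s)\}.\tag{3}$$

The next lemma is the bijection of Gessel and Reutenauer [GR], in its signed version [Re, DFH]. The sign of a necklace is the product of the signs of its letters.

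**Lemma 2.1**

1. *If $b=B(\omega)$, the history of $j$ in $(\mathrm{std}(b),b)$ is that of the point of rank $j$ in $\omega$.*
2. *Histories put words in bijection with multisets of primitive necklaces. Each word of length $n$ equals $B(\omega)$ for exactly $n!$ labelled permutations.*
3. *A positive necklace of length $k$ and multiplicity $m$ gives $m$ cycles of length $k$ in $\mathrm{std}(b)$. A negative one gives $\lfloor m/2\rfloor$ cycles of length $2k$, and one of length $k$ if $m$ is odd.*

*Proof.* Let $h_1\le\dots\le h_n$ be the histories of $\omega$. The words $b_jh_j$ are the same histories, and ordering the pairs $(b_j,\varepsilon_{b_j}j)$ sorts them. So $h_{\tau(j)}=b_jh_j$, which gives (1).

For any word $b$, induction on $t$ shows that the first $t$ letters of the history of $j$ in $(\mathrm{std}(b),b)$ are nondecreasing in $j$. Hence $B(\mathrm{std}(b),b)=b$, and we have the bijection. To build $\omega$ from histories $h$ with multiplicities $m_h$, distribute them among the points in $n!/\prod m_h!$ ways. Then choose $\pi$, which must send the points of each history onto those of the next, in $\prod m_h!$ ways. This gives (2).

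Finally, $\tau^k$ acts on the $m$ positions with a given history as the identity or the reversal, according to the sign. ∎

Thus $\mathbf P(\omega)=W(B(\omega))/n!$ is a probability on labelled permutations, under which $B(\omega)$ is our random word. Call a cycle of $\pi$ *simple* if the history of each of its points belongs to no other point. By Lemma 2.1, $\mathrm{rk}$ carries simple cycles of $\pi$ to cycles of $\tau$.

## 3 Proof of Theorem 1.1

Implied constants depend only on $T$ and $\epsilon$. Let $\theta<1$ bound the weights, let $K\ge1$ be a Lipschitz constant for their logarithms, and put $K'=K/(1-\theta)$. We write $\rho$ for a constant in $(\theta,1)$, which may be increased finitely many times.

### 3.1 The periodic orbit model

For a word $u=a_1\cdots a_k$, put
$$\phi_u=\phi_{a_k}\circ\dots\circ\phi_{a_1},\qquad g_u=|\phi_u'|,\qquad \bar g_u=\int_0^1g_u.$$
Then $g_u\le\theta^k$ and $\log g_u$ is $K'$-Lipschitz. Moreover $\sum_{|u|=k}g_u=1$ and $\sum_{|v|=k}\bar g_{vu}=\bar g_u$.

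For $h=a_1a_2\cdots$, let $Y(h)=\lim\phi_{a_1}\circ\dots\circ\phi_{a_k}(0)$ be the point with itinerary $h$. The function $Y$ is nondecreasing, and $Y(ah)=\phi_a(Y(h))$. It identifies primitive necklaces with periodic orbits, because an interior endpoint of a lap is never periodic. Define
$$G(\omega)=\prod_sq_{w(s)}\big(Y(h(s))\big).$$
A cycle reading $u$ contributes to $G$ the value of $g_u$ at the fixed point of $\phi_u$. These contributions sum to $t_k$ over $|u|=k$. Each copy of the necklace of an orbit $\gamma$ contributes $|\Lambda_\gamma|^{-1}$.

Let $\mathbf Q(\omega)=G(\omega)/(n!Z_n)$ be the probability proportional to $G$. By Lemma 2.1, under $\mathbf Q$ the permutation $\mathrm{std}(B(\omega))$ has type $\alpha$ with probability $v_\alpha/Z_n$. By the exponential formula,
$$\sum_nZ_nz^n=\exp\sum_kt_kz^k/k.\tag{4}$$

**Lemma 3.1** *Fix words $u_1,\dots,u_\ell$, possibly empty, and integers $m_1,\dots,m_\ell\ge m\ge1$. The contribution to $G$ of a cycle reading $v_1u_1\cdots v_\ell u_\ell$, summed over all words $v_i$ of length $m_i$, is $e^{O(\ell\rho^m)}\prod_i\bar g_{u_i}$.*

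*Proof.* We first recall the classical cone argument for the transfer operator $Lf=\sum_aq_a\cdot f\circ\phi_a$, which preserves constants and integrals. Let $\mathcal C$ be the cone of positive functions with $2K'$-Lipschitz logarithm. For $f\in\mathcal C$, the function $\log Lf$ is $(1+\theta)K'$-Lipschitz, and $Lf\ge e^{-2K'}\int f$. So $Lf-\beta\int f\in\mathcal C$ for some $\beta>0$ independent of $f$. By iteration, $L^kf$ is a nonnegative constant plus an element of $\mathcal C$ of integral $(1-\beta)^k\int f$. Hence $L^kf=e^{O(\rho^k)}\int f$.

Write $v_i=v_i'v_i''$ with $|v_i''|=\lfloor m/2\rfloor$, and put $u_i'=v_i''u_i$. The cycle contributes $\prod_ig_{v_i'u_i'}(z_i)$, where $z_i\in\phi_{u'_{i-1}}[0,1]$, with indices modulo $\ell$. Replacing each $z_i$ by $\phi_{u'_{i-1}}(0)$ costs a factor $e^{O(\ell\theta^{m/2})}$. The sums over the $v_i'$ then separate, and the $i$th is a value of $L^{|v_i'|}g_{u_i'}$. It therefore equals $e^{O(\rho^{m/2})}\bar g_{u_i'}$. Sum over the $v_i''$ and increase $\rho$. ∎

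Taking $\ell=1$ and $u_1$ empty gives $t_k=1+O(\rho^k)$. Then (4) gives $Z_n=\kappa^{-1}+O(\rho^n)$. It remains to compare $\mathbf P$ with $\mathbf Q$. Put
$$R(\omega)=W(B(\omega))/G(\omega),\qquad\text{so that}\qquad\mathbf P=Z_nR\,\mathbf Q.$$
We shall not evaluate $R$. We show instead that it is stable under local changes.

### 3.2 Local changes

We may assume that $\epsilon<1/4$ and that $n$ is large. Put
$$M=\lceil n^{\epsilon/8}\rceil,\qquad\Delta=Mn^{-1/2},\qquad\delta=M^8n^{-1/2}.$$
Call a quantity *negligible* if it is $O(e^{-n^c})$ for some $c>0$. The $y_j$ are uniform order statistics. So, outside an event of negligible probability,
$$|y_j-j/n|\le\Delta,\qquad y_{j+1}-y_j\le M/n\qquad\text{for all }j.\tag{5}$$
We assume (5). Call $b$, and any $\omega$ with $B(\omega)=b$, *good* if the following conditions hold, where $C$ is a large constant.

- **(G1)** $|\tau(j)/n-\phi_{b_j}(j/n)|\le C\Delta$ for all $j$.
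- **(G2)** In every interval of at least $M$ positions, each letter has frequency at most $(1+\theta)/2$.
- **(G3)** For every integer $d$ with $|d|\le4M^3$ and every interval $J$ with $J,J+d\subseteq[n]$,
$$\Big|\sum_{j\in J}\log\frac{q_{b_j}(y_{j+d})}{q_{b_j}(y_j)}\Big|\le|d|M\Delta.$$

By Hoeffding's inequality and a union bound, these conditions fail with negligible probability. For (G1), note that the number of pairs $(b_i,\varepsilon_{b_i}i)$ below $(a,\varepsilon_aj)$ has mean $n\phi_a(j/n)+O(n\Delta)$. For (G3), each summand is bounded in absolute value by $\beta=K|d|M/n$, and its exponential has mean $1$. Its own mean is therefore $O(\beta^2)$, and the probability of failure for given $d$ and $J$ is at most $2e^{-M^2/(8K^2)}$.

Let $\omega$ be good. Since the $\phi_a$ contract by $\theta$, (G1) shows that $e=\max_s|\mathrm{rk}(s)/n-Y(h(s))|$ satisfies $e\le C\Delta+\theta e$. Together with (G2) and (3), this gives
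$$\mathrm{rk}(s)/n=Y(h(s))+O(\Delta),\qquad|C_M(s)|\le M\qquad\text{for all }s.\tag{6}$$

**Lemma 3.2** *Let $\omega=(\pi,w)$ be good. Suppose that $\omega'=(\pi',w')$ satisfies $w'(s)=w(s)$ and $\pi'^{-1}s=\pi^{-1}s$ for all $s$ outside a set $D$ with $|D|\le2M^2$. Then $R(\omega')=(1+O(\delta))R(\omega)$.*

*Proof.* Let $X=D\cup\pi D\cup\dots\cup\pi^MD$, so that $|X|\le4M^3$. A point outside $X$ keeps its letter and the first $M$ letters of its history. Its value of $Y$ thus moves by at most $\theta^M$. Consequently the empirical distribution function of the $Y(h'(s))$ is uniform up to $O(\Delta)$. As $Y$ is monotone, the first estimate of (6) holds for $\omega'$ too.

Now
$$\log R(\omega)=\sum_s\Big[\log q_{w(s)}(y_{\mathrm{rk}(s)})-\log q_{w(s)}\big(Y(h(s))\big)\Big].$$
The terms with $s\in X$ are $O(\Delta)$ for both $\omega$ and $\omega'$. For $s\notin X$, the second logarithms change by $O(n\theta^M)$ in total. It remains to treat the first logarithms for $s\notin X$.

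Let $i_1<i_2<\cdots$ be the ranks of the points outside $X$ in $\omega$, and $i_1'<i_2'<\cdots$ their ranks in $\omega'$. First move the letter at $i_k$ to $i_k'$, for every $k$. This translates at most $2|X|+1$ intervals, each by at most $|X|$. By (G3), the sum changes by $O(|X|^2M\Delta)=O(\delta)$.

Next put the points in their new order by adjacent transpositions, one for each reversed pair. Exchanging equal letters has no effect. Any other exchange changes the sum by $O(|X|M/n)$, by (5). It suffices to show that at most $2M^3$ pairs $s,s'\notin X$ with $w(s)\ne w(s')$ are reversed.

The histories of such a pair are distinct in both $\omega$ and $\omega'$, and at least one of them has changed. Let $t$ be least such that $\pi^{-t}s$ or $\pi^{-t}s'$ lies in $D$; say $z=\pi^{-t}s\in D$, and put $z'=\pi^{-t}s'$. Then $t>M$. The first $t-1$ letters of both histories are unchanged, so they must agree, since the order is reversed.

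Hence $t$ is the first positive time at which the letters along the forward orbits of $z$ and $z'$ differ, and $(z,z')$ determines $(s,s')$. Moreover $\pi^{M+1}z'\in C_M(\pi^{M+1}z)$. By (6), there are at most $|D|M\le2M^3$ choices of $(z,z')$. ∎

### 3.3 Comparison of the two measures

For a set $S\subseteq[n]$ containing $1$, cut $[n]$ into intervals beginning at the elements of $S$. Let $\pi_S$ have these intervals, read in increasing order, as its cycles. If $S$ has probability
$$\nu(S)=\prod_{s\in S}(n+1-s)^{-1},$$
then $\pi_S$ has the cycle type of a uniform permutation (this is Feller's coupling). Renaming the points affects neither $B$ nor $G$. So we may regard $\mathbf P$ and $\mathbf Q$ as measures on pairs $(S,w)$, with $\nu(S)$ in place of $1/n!$.

*There are few cycles.* If $|S|>M$, delete the $M$ largest elements of $S$. This changes $\pi^{-1}$ at $M+1$ points. A point lying $t$ steps after the last of these points on its backward orbit keeps $t$ letters of its history. Thus $G$ changes by a factor at most $e^{K'(M+1)}$. If $(S,w)$ is good, then $R$ changes by a factor at most $2$, by Lemma 3.2. Summing over the deleted sets, we obtain
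$$\mathbf P(|S|>M,\ \text{good})\le2e^{K'(M+1)}\frac{(1+\log n)^M}{M!},$$
which is negligible. The same bound holds for $\mathbf Q(|S|>M)$.

*Long cycles are simple.* Call a cycle *long* if its length exceeds $M$. Fix $S$ and a long cycle, and let $J$ consist of its first $\lfloor M/2\rfloor$ points. Fix also the letters outside $J$. As a function of the word $u$ on $J$, the weight $G$ is proportional to $g_u(0)$ up to a bounded factor. So each $u$ has conditional $\mathbf Q$-probability $O(\theta^{M/2})$. By Lemma 3.2, each $u$ which makes $\omega$ good has conditional $\mathbf P$-probability $O(\theta^{M/2})$.

If the cycle is not simple, its first point shares its history with another point $s'$. The choice of $s'$ determines $u$. This is clear when $s'$ lies on another cycle. Otherwise the cycle has a period, determined by $s'$, of at most half its length, and the letters outside $J$ contain a whole period. There are at most $n^2$ choices of the cycle and of $s'$. Under both measures, all long cycles are therefore simple outside an event of negligible probability.

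*Skeletons.* The *skeleton* of $(S,w)$ consists of $S$ and the letters on the cycles that are not long. When all long cycles are simple, it determines the cycle type of $\mathrm{std}(B(\omega))$, by Lemma 2.1.

Take two skeletons $\xi,\xi'$ whose sets $S,S'$ have at most $M$ elements. Let $D$ be the part of $[n]$ covered by the intervals $[s,s+M)$ with $s\in S\cup S'$. It contains all the cycles that are not long. For both $\pi_S$ and $\pi_{S'}$, each maximal interval $J$ of $[n]\setminus D$ lies in one cycle, where it is preceded by at least $M$ points of $D$.

Apply Lemma 3.1 to each long cycle. Given either skeleton, the $\mathbf Q$-probability that the intervals $J$ carry prescribed words $u_J$ is
$$e^{O(M\rho^M)}\prod_J\bar g_{u_J}.$$
Lemma 3.2 applies to any two configurations which agree outside $D$, provided that the first is good. Therefore
$$\mathbf E_{\mathbf Q}[R\,1_{\rm good}\mid\xi]\le(1+O(\delta))\,\mathbf E_{\mathbf Q}[R\mid\xi'].$$
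For any sets $F,F'$ of skeletons with $|S|\le M$, this yields
$$\mathbf P(F,\ \text{good})\,\mathbf Q(F')\le(1+O(\delta))\,\mathbf Q(F)\,\mathbf P(F').$$
Take first $F'$, and then $F$, to be the set of all such skeletons. We find that $\mathbf P(F)=(1+O(\delta))\mathbf Q(F)$ up to a negligible term. Since $\delta=O(n^{-1/2+\epsilon})$ and the estimates are uniform under (5), Theorem 1.1 follows. ∎

### 3.4 The corollaries

The product (2) consists of factors $1+gp_k$ and $(1-gp_k)^{-1}$ with $g\le\theta^k$. The numbers $g$ attached to $p_k$ sum to $v_{(k)}$. Orbits of period less than $k$ contribute $O(k\theta^{k/2})$ to both $t_k$ and $kv_{(k)}$, and those of period $k$ contribute equally to both. Hence $v_{(k)}=1/k+O(\rho^k)$, which proves Corollary 1.2.

It follows that (2) equals $\exp(\sum p_k/k)\exp(\sum\psi_k(p_k))$, where
$$\psi_k(p)=O(\rho^k)\,p+\sum_{j\ge2}O(\theta^{k(j-1)})\,p^j.$$
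To forget the short cycles, put $p_k=z^k$ for $k\le m$. Write
$$\exp\sum_{k\le m}\psi_k(z^k)=\sum_i\eta_iz^i,\qquad\exp\sum_{k\le m}\frac{z^k}k=\sum_je_jz^j,\qquad\exp\sum_{k>m}\frac{z^k}k=\sum_jf_jz^j.$$
Then $\sum i|\eta_i|=O(1)$ and $\sum\eta_i=\kappa^{-1}+O(\rho^m)$, the latter by (4). Dropping the $\psi_k$ with $k>m$ changes the part of degree $n$ by $O(\rho^m)$ in the $\ell^1$ norm of coefficients. Up to this error and that of Theorem 1.1, the distance in Corollary 1.3 is at most a constant times
$$\sum_{j\le n}f_{n-j}\sum_i|\eta_i|\,|e_{j-i}-e_j|,\tag{7}$$
where $e_j=0$ for $j<0$.

The recurrence $jf_j=\sum_{k>m}f_{j-k}$ gives $f_j\le1/m$ for $j\ge1$. The recurrence $j(e_{j-1}-e_j)=e_{j-1-m}$ shows that $e_j$ decreases from $e_0=1$, by steps of at most $1/j$. Thus $\sum_j|e_{j-i}-e_j|\le2i$ and $|e_{n-i}-e_n|\le2i/n$. So (7) is $O(1/m)$. ∎

## 4 Proof of Theorem 1.4

Choose versions of the weights that have bounded variation, are nonnegative and sum to $1$ everywhere. Let $V$ be the sum of their variations. Of the $y_j$ we use only that they are ordered and that $\max_j|y_j-j/n|\to0$, which holds almost surely.

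The weights are continuous outside a countable set, and $T$ is not one-to-one. So there are $\theta<1$ and a closed interval $U\subset(0,1)$ of positive length, in a neighbourhood of which all weights are at most $\theta$. Call a position $j$ *branching* if $j/n\in U$.

Let $s$ be a uniform point of $[n]$, independent of everything else. We use repeatedly that its image under a permutation is again uniform. A quantity depending on $n$ and on a second parameter is called *small* if its upper limit in $n$ tends to $0$ as that parameter tends to infinity. Steps 1–3 concern the labelled permutation $(\tau,b)$, whose points are their own ranks.

**Step 1: orbits of bounded length.** The weights are Riemann integrable, so the law of large numbers gives $\max_j|\tau(j)/n-\phi_{b_j}(j/n)|\to0$ in probability. For all but countably many $x\in I_a$, the only solution of $\phi_a(y)=x$ is $T(x)$. Almost every orbit of $T$ avoids these exceptions and the endpoints of the laps.

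Hence, for fixed $t$, the vector $(s,\tau^{-1}s,\dots,\tau^{-t}s)/n$ and the first $t$ letters of $h(s)$ converge jointly in law. The limit is $(x,Tx,\dots,T^tx)$ with the first $t$ letters of the itinerary of $x$, where $x$ is uniform. Let $I_u$ be the set of $x$ whose itinerary begins with $u$. Ergodicity has two consequences.

- **(a)** For fixed $t\ge1$ and $d$, we have $\Pr(|\tau^{-t}s-s|\le d)\to0$, since the periodic points of $T$ have measure zero.
- **(b)** Among $k$ consecutive iterates of $s$, forward or backward, the frequency of branching positions differs from $|U|$ by a quantity whose mean is small as $k\to\infty$. The same holds for the frequency of histories beginning with a fixed word $u$, with $|I_u|$ in place of $|U|$.

Averaging (b) over $s$ shows that the proportion of all histories beginning with $u$ tends to $|I_u|$ in probability.

**Step 2: contraction.** Put $N=\lceil\log^2n\rceil$. In any interval containing a branching position, a fixed positive proportion of the positions have all their weights at most $\theta$. By Hoeffding's inequality, there is $\theta_1<1$ such that, with probability tending to $1$, every such interval of length at least $N$ has all letter frequencies at most $\theta_1$.

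Let $f(j)$ be the absolute difference between $|U|$ and the frequency of branching positions among $j,\dots,\tau^{k-1}j$. The maximal ergodic inequality for the permutation $\tau^k$ gives
$$\Pr\Big(\sup_{\ell\ge1}\frac1\ell\sum_{i<\ell}f(\tau^{ki}s)>\frac{|U|}2\Big)\le\frac{2\,\mathbf Ef(s)}{|U|},$$
which is small by (b). Outside this event, for every $t\ge k$, at least $t|U|/4$ of the first $t$ iterates of $s$ are branching. Put $\lambda=\theta_1^{|U|/4}$. By (3), outside an event whose probability is small as $k\to\infty$,
$$|C_t(\tau^ts)|\le\max(N,\lambda^tn)\qquad\text{for all }t\ge k.\tag{8}$$

**Step 3: separation.** We claim that
$$\Pr\big(|C_{N^2}(s)|>1\big)\to0.\tag{9}$$
Let $H_t$ be the set of pairs $\{j,j+1\}$ whose images under $\tau^{-1},\dots,\tau^{-t}$ each consist of two consecutive positions with equal letters. Write $s\in H_t$ for $\{s,s+1\}\in H_t$, and put $e_t=\Pr(s\in H_t)$. Now $\tau$ maps the pairs of $H_t$ with equal letters bijectively onto $H_{t+1}$. Therefore
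$$\Pr(s\in H_t,\ b_s\ne b_{s+1})=e_t-e_{t+1}.$$

Fix $t$ and $d$. Exchanging the letters at $s+1$ and $s+d$ changes the law of $(b,s)$ by $O(1/n)$ in total variation, because $V<\infty$. It changes $\tau$ only on $[s+1,s+d]$. By (a), with probability tending to $1$ the first $t$ preimages of $s$ and $s+1$ avoid this interval, and then membership in $H_t$ is preserved. Hence
$$\Pr(s\in H_t,\ b_s\ne b_{s+d})\le e_t-e_{t+1}+o(1).$$
At a branching position $s$, the event $b_s=\dots=b_{s+d}$ has probability at most $\theta^d$. So
$$\Pr(s\in H_t,\ s\text{ branching})\le d(e_t-e_{t+1})+\theta^d+o(1).$$

If $s\in H_{2t}$, each of the points $s,\dots,\tau^{-(t-1)}s$ belongs to a pair of $H_t$. By (b), at least $t|U|/2$ of them are branching, outside an event whose probability is small as $t\to\infty$. Markov's inequality now gives
$$e_{2t}\le\frac4{|U|}\big(d(e_t-e_{t+1})+\theta^d\big)+\text{small}.$$
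Along any subsequence of $n$ on which all the $e_t$ converge, their limits decrease in $t$ to a number that is at most $4\theta^d/|U|$ for every $d$. Thus $e_t$ is small as $t\to\infty$.

Suppose finally that (8) holds and that $|C_{N^2}(\tau^{N^2}s)|>1$. For $N\le i\le N^2$, the sizes $|C_i(\tau^is)|$ are nonincreasing and lie between $2$ and $N$. Fix $t$. For all but $O(Nt)$ of these $i$, the size has been constant during the previous $t$ steps, and then $\tau^is$ belongs to a pair of $H_t$. In particular this holds for at least half of all $i\le N^2$, an event of probability at most $4e_t$ by Markov's inequality. This proves (9).

**Step 4: reconnection.** We return to $\omega=(\pi,w)$ with law $\mathbf P$. By Lemma 2.1, the statements above about histories along orbits hold for $\pi$ as well. With $b=B(\omega)$, put
$$\xi_j(d)=\max_{|i-j|\le d}\Big|\frac{q_{b_j}(y_i)}{q_{b_j}(y_j)}-1\Big|.$$
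Then
$$\sum_j\mathbf E\,\xi_j(d)\le\sum_j\sum_a\max_{|i-j|\le d}|q_a(y_i)-q_a(y_j)|\le2dV.$$
Fix $k$, and let $\ell_t=\max(N^2,\lambda^{k+t}n)$. For a point $z$, write $j_t=\mathrm{rk}(\pi^tz)$ and define
$$\mathrm{cost}(z)=\sum_{t=0}^{N^2}\Big[\xi_{j_t}(4\ell_t)+\sum_{|j-j_t|\le\ell_t}\xi_j(2t+2)\Big].$$
For $z=s$, each $j_t$ is uniform given $\omega$. Hence
$$\mathbf E\,\mathrm{cost}(s)=O\Big(\sum_t(t+1)\ell_t/n\Big)=O(\lambda^k+N^6/n).$$
Call $z$ *tame* if

- $|C_{k+t}(\pi^tz)|\le\ell_t$ for $0\le t\le N^2$,
- $|C_{N^2}(\pi^{N^2}z)|=1$,
- $\mathrm{cost}(z)\le\lambda^{k/2}$.

By (8), (9) and Markov's inequality, the probability that $s$ is not tame is small as $k\to\infty$.

**Lemma 4.1** *Let $s_2\in C_k(s_1)$ and $\omega'=((s_1\,s_2)\pi,w)$. Then every point has the same first $k$ letters of history in $\omega$ and $\omega'$. If $s_1$ and $s_2$ are tame, then $\mathbf P(\omega')\ge(1-2\lambda^{k/2})\mathbf P(\omega)$.*

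*Proof.* The transposition only exchanges the predecessors of $s_1$ and $s_2$. The first statement follows by induction on the number of letters.

Let $t(z)$ be the least $t\ge0$ with $\pi^{-t}z\in\{s_1,s_2\}$, or $\infty$ if there is none. Each finite value is taken at most twice. The history of $z$ keeps its first $k+t(z)$ letters.

Suppose that the order of two points $z,z'$ is reversed, where $t(z)\le t(z')$. Then $t(z)$ is finite and $z'\in C_{k+t(z)}(z)$. Tameness and (3) force $t(z)\le N^2$. Charge this pair to $z$. At most $\ell_{t(z)}$ pairs are charged to $z$.

The rank $j$ of a point $z'$ moves by at most the number of reversed pairs containing $z'$. If $t(z')\le N^2$, this number is at most $\ell_{t(z')}+2N^2+2\le4\ell_{t(z')}$. Otherwise all these pairs are charged to other points $z$. If there are any, take the one with the largest $t=t(z)$. The rank then moves by at most $2t+2$, and $|j-\mathrm{rk}(z)|\le\ell_t$.

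In both cases, the factor of $z'$ in $W$ is multiplied by at least $1-\xi$, where $\xi$ is a term of $\mathrm{cost}(s_1)+\mathrm{cost}(s_2)$. Different points use different terms. We conclude by $\prod(1-\xi)\ge1-\sum\xi$. ∎

**Step 5: marked points.** Fix $m\ge2$, and let $s_1,\dots,s_m$ be independent uniform points. They are distinct with probability tending to $1$. Let $\pi_m\in\mathfrak S_m$ be the permutation that $\pi$ induces on them by first return. We show that $\pi_m$ is asymptotically uniform. This criterion for $\mathrm{PD}(1)$ was used by Arratia, Canfield and Hales [ACH] for random shift registers.

Put $\chi=1/|I_u|$ if $h(s_1)$ and $h(s_2)$ begin with the same word $u$ of length $k$ and $|I_u|>0$. Put $\chi=0$ otherwise. For fixed $k$, the variable $\chi$ is bounded.

Replacing $s_1,s_2$ by $\pi^is_1,\pi^js_2$, with $0\le i,j<\ell$, preserves the law of $\omega$ and the marks. It changes $\pi_m$ with probability $O(\ell/n)$. By (b), the average of $\chi$ over these $\ell^2$ replacements tends in mean to $\sum_u|I_u|=1$, as $n\to\infty$ and then $\ell\to\infty$. Hence, for every $\mu\in\mathfrak S_m$,
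$$\mathbf E[\chi\,1_{\pi_m=\mu}]-\Pr(\pi_m=\mu)\to0.\tag{10}$$
Averaging over $s_2$, with the last remark of Step 1, also gives
$$\mathbf E[\chi\,1_{s_1\text{ not tame}}]\le\Pr(s_1\text{ not tame})+o(1),$$
and likewise for $s_2$.

The map $\pi\mapsto(s_1\,s_2)\pi$ is an involution. It preserves $\chi$ by Lemma 4.1, and it replaces $\pi_m$ by $(1\,2)\pi_m$. The second part of that lemma gives
$$\mathbf E[\chi\,1_{\pi_m=(1\,2)\mu}]\ge(1-2\lambda^{k/2})\,\mathbf E[\chi\,1_{\pi_m=\mu}\,1_{s_1,s_2\text{ tame}}]-o(1).$$
Apply (10), let $n\to\infty$ and then $k\to\infty$, and repeat with $\mu$ replaced by $(1\,2)\mu$. We obtain
$$\Pr(\pi_m=(1\,2)\mu)-\Pr(\pi_m=\mu)\to0.$$
The marks are exchangeable, so the same holds for every transposition. Thus $\pi_m$ is asymptotically uniform.

For every $m$, the partition of the marks by the cycles of $\pi$ therefore converges in law to the cycle partition of a uniform element of $\mathfrak S_m$. By Kingman's theorem [Ki], this is equivalent to the convergence of the normalized ranked cycle lengths of $\pi$ to $\mathrm{PD}(1)$. By (9), all but $o(n)$ points lie on simple cycles, in probability. So the same limit holds for $\tau$, and hence for $\sigma_n$. ∎

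## 5 Further comments

### 5.1 Unimodal permutations

Let $f$ be a smooth function on $[0,1]$ with $f(0)=f(1)$, whose only critical point is a nondegenerate maximum. Let $\iota$ be the involution exchanging the two points at which $f$ takes the same value. It is smooth, with $\iota'<0$. The map $f$ reorders any sample in the same way as
$$T(x)=1-|x-\iota(x)|,$$
which preserves Lebesgue measure and is regular. So Theorem 1.1 answers Rogers' question asymptotically for every such curve.

The proofs also apply with $y_j=j/n$, that is, to riffle and shelf shuffles whose bias varies along the deck. This gives a $q$-analogue of (1) in which $q$ counts inversions. In a unimodal permutation, a value $j$ in the decreasing part forms $n-j$ inversions with larger values, and a value in the increasing part forms none. Weighting by $q^{\rm inv}$, with $q=e^{\beta/n}$ and $\beta$ fixed, thus corresponds to the weight $q_2(y)=1/(1+e^{-\beta(1-y)})$. With the constant $\kappa$ of this map,
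$$\sum_{\sigma\text{ a unimodal }n\text{-cycle}}q^{{\rm inv}(\sigma)}\sim\frac\kappa n\prod_{j=1}^{n-1}(1+q^j).$$

### 5.2 Piecewise expanding maps

Let $f$ be piecewise $C^2$ with $\inf|f'|>1$, and sample from an ergodic invariant density $h$. Such a density has bounded variation, and its support is a finite union of intervals on which it is bounded away from zero [BG, Chapters 5 and 8]. The weights $h(x)/(h(fx)|f'(x)|)$ then have bounded variation. The map is not almost everywhere one-to-one on the support, since $h\circ f=h/|f'|$ would contradict the lower bound.

Theorem 1.4 therefore applies. Examples are the maps $x\mapsto\beta x\bmod1$ with $\beta>1$, and the tent maps of all slopes in $(1,2]$.

### 5.3 On the hypotheses

Neither dynamical hypothesis of Theorem 1.4 can be omitted. For an irrational rotation, all cycles of $\sigma_n$ have the same length. For two tent maps acting on the two halves of the interval, no cycle is much longer than $n/2$.

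We do not know whether bounded variation can be omitted. We also do not know whether Corollary 1.2 extends to maps without full branches.
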